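\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Klein bottles and the tightness of genus one open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\heeg{\widehat{HF}}
\newcommand\mcg{\Gamma_\Sigma}
\newcommand\Z{\mathbb{Z}}
\newcommand\sxi{\mathfrak{s}_\xi}
\newcommand\ft{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Baldwin and to Honda, Kazez and Mati\'c, of the genus one open books with connected binding that support tight contact structures. The main step holds in every genus: twisting along a curve which the monodromy reverses cannot kill the Ozsv\'ath--Szab\'o contact invariant. Such a curve sweeps out a Klein bottle. Surgery turns the Klein bottle into a sphere, and the sphere forces the relevant term of the surgery exact triangle to vanish.
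\end{abstract}

\section{Introduction}
Let $\Sigma$ be a torus with an open disk removed, and let $x,y\subset\Sigma$ be simple closed curves which cross once. We use the same letter for a curve and for the right-handed Dehn twist about it, and we compose maps from right to left. The twists $x$ and $y$ generate the mapping class group $\mcg$. The element
$$h=(xy)^3=xy^2xy^2=yx^2yx^2$$
is central, and its square is the boundary twist $\delta$. For $\phi\in\mcg$, the open book $(\Sigma,\phi)$ supports a contact structure \cite{ThW,Gi}, which has a Heegaard Floer invariant $c(\Sigma,\phi)$ \cite{OSz1}. We want to decide when this contact structure is tight. The answer depends only on the conjugacy class of $\phi$, so we begin with Murasugi's normal form \cite{Mu}.

\begin{thm}
\label{thm:Normal}
Every element of $\mcg$ is conjugate to $h^jw$, where $j\in\Z$ and $w$ has one of the following types:
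\begin{description}
\item[(a)] a product of copies of $x$ and $y^{-1}$, with at least one $y^{-1}$;
\item[(b)] $x^{-m}y^{-1}$, with $m\in\{1,2,3\}$;
\item[(c)] $x^m$, with $m\geq 0$.
\end{description}
The pseudo-Anosov classes are those for which $w$ has type (a) and contains an $x$.
\end{thm}

\noindent The theorem to be reproved is the following. Right-veering maps are recalled in section \ref{sec:Overtwisted}.

\begin{thm}[Baldwin \cite{B1}; Honda--Kazez--Mati\'c \cite{HKM2}]
\label{thm:Main}
For $\phi=h^jw$ as in Theorem \ref{thm:Normal}, the following are equivalent:
\begin{enumerate}
\item[(1)] $j\geq 1$, or else $j=0$ and $w$ has type (c);
\item[(2)] $c(\Sigma,\phi)\neq 0$;
\item[(3)] $(\Sigma,\phi)$ supports a tight contact structure;
\item[(4)] $\phi$ is right-veering.
\end{enumerate}
\end{thm}

\noindent In the pseudo-Anosov case this says that $\delta^kw$ is tight exactly when $k\geq1$, and that $\delta^k\,xy^2xy^2\,w$ is tight exactly when $k\geq 0$.

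The difficulty lies in proving tightness when $j=1$. In the original version of \cite{B1}, Baldwin handles the pseudo-Anosov case by showing that two families of manifolds are $L$-spaces, which takes an induction and a series of determinant identities. A separate argument, with knot Floer homology and absolute gradings, addresses the reducible monodromies $hy^{-m}$; the published version leaves a family of reducible monodromies undecided. Honda, Kazez and Mati\'c \cite{HKM2} cover all monodromies. They develop a new description of the contact invariant and then analyze holomorphic disks in Heegaard diagrams adapted to $\phi$. The theorem can also be extracted from later work on the knot Floer complex of the binding, by way of $L$-space surgeries \cite{B2} or of symplectic Floer homology \cite{BNS}.

We replace these arguments by the following statement.

\begin{thm}
\label{thm:Flip}
Let $(S,\phi)$ be an open book of any genus with connected binding. Suppose that $\phi$ carries a non-separating simple closed curve $\gamma\subset S$ to itself, up to isotopy, and reverses its orientation. If $c(S,\phi)\neq0$, then $c(S,\phi\gamma^{-1})\neq0$.
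\end{thm}

\noindent Since $h$ reverses $y$, this gives $c(\Sigma,hy^{-m})\neq0$ for all $m\geq0$, and every tight monodromy of type (a) arises from one of these by inserting right-handed twists. The proof of Theorem \ref{thm:Flip} consists of one exact triangle and the parity of one Euler number. It needs no Heegaard or Kirby diagrams, $L$-spaces or gradings, and none of the three manifolds in the triangle has to be identified.

\subsection{Organization}
Section \ref{sec:Normal} derives the normal form. Section \ref{sec:Contact} proves Theorem \ref{thm:Flip} and the tight half of Theorem \ref{thm:Main}. Section \ref{sec:Overtwisted} proves the overtwisted half and recovers the list in \cite{B1}.

\subsection{Acknowledgements}
To our knowledge, Theorem \ref{thm:Flip} and the Klein bottle argument for it are new. The surrounding steps are not. The method of following the contact invariant through an exact triangle, while controlling the adjacent map by adjunction, is due to Lisca and Stipsicz \cite{LS}. Exact triangles are also the tool of \cite{B1}, and of the work of Ghiggini, Lisca and Stipsicz on small Seifert fibered spaces, including prism manifolds \cite{GLS}. The braids corresponding to $hy^{-m}$ serve as the base case in Plamenevskaya's study of right-veering $3$-braids \cite{Pl}. Section \ref{sec:Normal} is classical. The treatment of type (b) and the arc in section \ref{sec:Overtwisted} are as in \cite{B1}, where the arc is used with Goodman's criterion \cite{Go}.

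\section{Proof of Theorem \ref{thm:Normal}}
\label{sec:Normal}
We use two standard facts \cite{FM}: $\mcg=\langle x,y\mid xyx=yxy\rangle$, and an oriented non-separating simple closed curve in $\Sigma$ is determined up to isotopy by its homology class. In a suitable basis of $H_1(\Sigma;\Z)$,
$$x_*=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y^{-1}_*=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad h_*=-I.$$
In particular, $hy^{-m}$ carries the curve $y$ to itself with the opposite orientation, for every $m$.

\begin{proof}[\bf Proof of Theorem \ref{thm:Normal}]
In terms of $p=xyx$ and $q=xy$, the presentation reads $\langle p,q\mid p^2=q^3\rangle$, and $h=q^3$. Thus $\mcg/\langle h\rangle=\Z_2*\Z_3$, and in this quotient $x=q^{-1}p$ and $y^{-1}=qp$. An element of a free product of two groups is conjugate either to an alternating word of even length or to a non-trivial element of a factor. In the first case we obtain a possibly empty product of copies of $q^{-1}p$ and $qp$, which has type (a) or (c). In the second we obtain one of
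$$q^{-1}=y^{-1}x^{-1},\qquad p^{-1}=x^{-1}y^{-1}x^{-1},\qquad q^{-2}=x^{-1}y^{-1}x^{-2},$$
and these are conjugate to the three words of type (b). Lifting to $\mcg$ introduces the factor $h^j$.

A class in $\mcg$ is pseudo-Anosov exactly when its trace on homology exceeds $2$ in absolute value. A word of type (a) which contains an $x$ has trace at least $3$, and every other $w$ has trace in $\{-1,0,1,2\}$.
\end{proof}

\section{Non-vanishing of the Contact Invariants}
\label{sec:Contact}
\subsection{The Exact Triangle}
Heegaard Floer groups are taken with $\Z_2$ coefficients, and we identify $spin^c$ structures on $Y$ and $-Y$ as usual. Let $(S,\phi)$ be an open book with connected binding which supports $(Y,\xi)$, and let $\sxi$ be the $spin^c$ structure of $\xi$. Regard a non-separating simple closed curve $\gamma\subset S$ as a knot in a page, framed by that page. Write $X$ for its exterior, $Z$ for the result of $0$-surgery, and $Y'$ for the result of $+1$-surgery. Then $Y'$ is the manifold of the open book $(S,\phi\gamma^{-1})$. We need the following basic results of Ozsv\'ath and Szab\'o.

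\begin{thm}
\label{thm:OS}
With this notation:
\begin{enumerate}
\item[(i)] The class $c(S,\phi)$ lies in the summand $\heeg(-Y,\sxi)$. It is zero if $\xi$ is overtwisted and non-zero if $\xi$ is Stein fillable \cite{OSz1}.
\item[(ii)] The maps induced by the two-handle cobordisms, summed over all $spin^c$ structures, form an exact sequence
$$\heeg(-Z)\xrightarrow{\ G\ }\heeg(-Y)\xrightarrow{\ F\ }\heeg(-Y')$$
\cite[section 9]{OSz2}, and $F(c(S,\phi))=c(S,\phi\gamma^{-1})$ \cite[Theorem 4.2]{OSz1}. See also \cite[section 2]{LS}.
\item[(iii)] If a closed oriented three-manifold $M$ contains an embedded sphere $R$ with $\langle c_1(\ft),[R]\rangle\neq0$, then $\heeg(M,\ft)=0$ \cite{OSz2}.
\end{enumerate}
\end{thm}

\noindent Part (iii) is the simplest case of adjunction. The sphere is non-separating, so $M$ has an $S^1\times S^2$ summand. The group $\heeg(S^1\times S^2)$ is supported where $c_1=0$, and the connected sum formula applies.

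Theorem \ref{thm:Flip} rests on one topological lemma, which we prove in section \ref{ssec:Sphere}.

\begin{lem}
\label{lem:Sphere}
Suppose that $\phi$ reverses $\gamma$, as in Theorem \ref{thm:Flip}. Then $Z$ contains an embedded sphere $R$ such that
$$\langle c_1(\ft),[R]\rangle\equiv 2\pmod 4$$
for every $spin^c$ structure $\ft$ on $Z$ which agrees with $\sxi$ on $X$.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm:Flip}]
The cobordism defining $G$ contains the product $X\times[0,1]$. Hence $G$ can have a non-zero component from $\heeg(-Z,\ft)$ to $\heeg(-Y,\sxi)$ only if $\ft$ agrees with $\sxi$ on $X$. For all such $\ft$, Lemma \ref{lem:Sphere} and (iii) give $\heeg(-Z,\ft)=0$. So $\ker F=\operatorname{im}G$ contains no non-zero element of $\heeg(-Y,\sxi)$, and $c(S,\phi\gamma^{-1})=F(c(S,\phi))\neq0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:Main}, $(1)\Rightarrow(2)\Rightarrow(3)$]
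By (ii) and cyclic permutation, inserting an $x$ or a $y$ anywhere in a word preserves the non-vanishing of $c$. The empty word gives the Stein fillable structure on $\#^2(S^1\times S^2)$, so every positive word has $c\neq0$. This settles type (c) for $j\geq0$. Now let $j\geq1$. For type (b),
$$h^jx^{-m}y^{-1}=h^{j-1}\,yx^2yx^{2-m}y^{-1}$$
is conjugate to the positive word $h^{j-1}yx^{4-m}$.

For type (a), let $m$ be the number of letters $y^{-1}$ in $w$. The word $h$ is positive, and each of $h,hy^{-1},hy^{-2},\dots$ reverses $y$. Applying Theorem \ref{thm:Flip} $m$ times gives $c(\Sigma,hy^{-m})\neq0$. Inserting the positive word $h^{j-1}$ and the letters $x$ of $w$ gives $c(\Sigma,h^jw)\neq0$.

Finally, (2) implies (3) by (i).
\end{proof}

\subsection{Proof of Lemma \ref{lem:Sphere}}
\label{ssec:Sphere}
Choose oriented coordinates $(u,v)\in A=\mathbb{R}/\Z\times[-1,1]$ on a neighborhood of $\gamma=\{v=0\}$. After an isotopy, $\phi(u,v)=(-u,-v)$ on $A$. Thus $Y$ contains
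$$N=A\times[0,1]\,\big/\,(u,v,1)\sim(-u,-v,0),$$
a neighborhood of the Klein bottle $K=\{v=0\}$. Call the third coordinate $t$. We do the surgery on the solid torus $V=\{v^2+(t-\frac14)^2\leq\epsilon^2\}$, with $\epsilon$ small. So $X=Y-\operatorname{int}V$, and $Z=X\cup V'$ for a new solid torus $V'$.

\medskip
\noindent\textbf{Step 1: the sphere.}
The surface $P=K\cap X$ is an annulus. Its boundary circles $C_\pm=\{v=0,\ t=\frac14\pm\epsilon\}$ are page-framed longitudes of $V$, so they bound disjoint meridian disks $D_\pm$ of $V'$. Orient the sphere
$$R=P\cup D_+\cup D_-.$$
Because the gluing reverses $u$, the two components of the oriented boundary of $P$ run in the \emph{same} $u$-direction. Therefore $[D_+]=[D_-]$ in $H_2(V',\partial V')$.

\medskip
\noindent\textbf{Step 2: the Euler number is $2n$.}
Since $N$ misses the binding, we may homotope $\xi$ so that it is tangent to the pages on $N$. Then $\ft$ is induced by an oriented plane field $\eta$ on $Z$ which equals $\xi$ on $X$. Indeed, $\xi|_X$ is given by a unit spinor of $\ft|_X$, and this spinor extends over $Z$ because $S^3$ is $2$-connected. The class $c_1(\ft)$ is the Euler class of $\eta$.

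Let $\theta(t)$ be a smooth function equal to $0$ for $t\leq\frac12$ and to $\pi$ near $t=1$. The vector field
$$\sigma=\cos\theta(t)\,\partial_u+\sin\theta(t)\,\partial_v$$
is compatible with the gluing in $N$. It is a nowhere zero section of $\eta$ over $P\cup\partial V'$, and it equals $\partial_u$ on $\partial V'$. The obstruction to extending it over $V'$ is a relative Euler class in $H^2(V',\partial V')$. By Step 1 this class takes the same value $n$ on $D_+$ and on $D_-$, so
$$\langle c_1(\ft),[R]\rangle=2n.$$

\noindent\textbf{Step 3: $n$ is odd.}
We have $TZ=\eta\oplus\mathbb{R}$, and $\pi_1SO(2)\to\pi_1SO(3)$ is reduction modulo $2$. So $n$ is even if and only if the frame $(\partial_u,\partial_v,\partial_t)$ along $C_+$ extends to a frame of $TZ$ over $D_+$. Along $C_+=\partial D_+$, the vector $\partial_v$ is normal to the disk, while $\partial_u$ and $\partial_t$ are the tangent and the outward normal of its boundary circle. Compared with a constant frame of $TD_+\oplus\mathbb{R}$, our frame therefore makes one full turn about the axis normal to the disk. This loop is non-trivial in $\pi_1SO(3)$, so the frame does not extend and $n$ is odd. \qed

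\begin{remark}
If $\phi$ preserved the orientation of $\gamma$, then $K$ would be a torus and the two disks would contribute $n-n=0$. Theorem \ref{thm:Flip} does fail in that case: $c(\Sigma,\mathrm{id})\neq0$, but $(\Sigma,y^{-1})$ is overtwisted.
\end{remark}

\section{Overtwistedness and Right-Veering}
\label{sec:Overtwisted}
Consider the properly embedded arcs in $\Sigma$ which start at a given boundary point, up to isotopy fixing their endpoints. They are linearly ordered from left to right, by putting two arcs in minimal position and comparing their initial directions. A mapping class is \emph{right-veering} if it sends no arc strictly to its left. We use the following general facts.

\begin{thm}[{\cite[Theorem 1.1 and section 2]{HKM1}}]
\label{thm:Veer}
Right-handed Dehn twists are right-veering. The monodromy of any open book supporting a tight contact structure is right-veering.
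\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{thm:Main}, $(3)\Rightarrow(4)\Rightarrow(1)$]
The first implication is part of Theorem \ref{thm:Veer}. Suppose that (1) fails. Since $h^{-1}=(y^{-1}x^{-1})^3$, the class $\phi$ is then a product of copies of $x$, $x^{-1}$ and $y^{-1}$, with at least one $y^{-1}$. Moving the powers of $x$ to the right, we get
$$\phi=\gamma_1^{-1}\cdots\gamma_r^{-1}x^k,\qquad r\geq1,$$
where each curve $\gamma_i$ is the image of $y$ under a power of $x$. Let $\alpha$ be a properly embedded arc which misses $x$ and crosses $y$ once. It is fixed by the twist $x$, so it also crosses each $\gamma_i$ once. A left-handed twist, being the inverse of a right-veering map, moves every arc weakly to the left. The twist $\gamma_r^{-1}$ moves $\alpha$ strictly to the left, because the cycle $\gamma_r^{-1}(\alpha)-\alpha$ represents $\pm[\gamma_r]\neq0$ in $H_1(\Sigma;\Z)$. Hence $\phi(\alpha)$ is strictly to the left of $\alpha$, and (4) fails.
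\end{proof}

This completes the proof of Theorem \ref{thm:Main}. We end by putting the classification in the form given in the original version of \cite{B1}.

\begin{thm}
\label{thm:List}
Let $d\in\Z$, and let $w$ be a product of copies of $x$ and $y^{-1}$ in which both occur. Every element of $\mcg$ is conjugate to a monodromy in the table, and the last column is necessary and sufficient for tightness.
\begin{center}
\begin{tabular}{lll}
{\bf A} & $\delta^d\,w$ & $d\geq1$\\
{\bf B} & $\delta^d\,xy^2xy^2\,w$ & $d\geq0$\\
{\bf C} & $\delta^d\,y^m$, \ $m\in\Z$ & $d\geq1$, or $d=0$ and $m\geq0$\\
{\bf D} & $\delta^d\,xy^2xy^2\,y^m$, \ $m\in\Z$ & $d\geq0$\\
{\bf E} & $\delta^d\,x^{-m}y^{-1}$, \ $m\in\{1,2,3\}$ & $d\geq1$\\
{\bf F} & $\delta^d\,xy^2xy^2\,x^{-m}y^{-1}$, \ $m\in\{1,2,3\}$ & $d\geq0$
\end{tabular}
\end{center}
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{thm:List}]
Apply Theorems \ref{thm:Normal} and \ref{thm:Main}, with $j=2d$ in rows A, C, E and $j=2d+1$ in rows B, D, F. The word $y^m$ has type (a) if $m<0$, and is conjugate to the word $x^m$ of type (c) if $m\geq0$.
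\end{proof}

\end{document}
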